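\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\mmid}{\,\|\,}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\KL}{\mathsf{KL}}
\DeclareMathOperator{\FI}{\mathsf{FI}}

\begin{document}

\title{Completing the Square in Non-Log-Concave Sampling:\\ A Short Proof of First-Order Stationarity for Langevin Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balasubramanian, Chewi, Erdogdu, Salim, and Zhang showed that Langevin Monte Carlo makes the time-averaged relative Fisher information small for every target $\pi\propto\exp(-V)$ whose potential has an $L$-Lipschitz gradient. We derive their theorem from two elementary identities: Tweedie's formula and the expansion of $\norm{a-b}^2$. The proof uses no Fokker--Planck equation, no integration by parts, and no second derivative of $V$. It allows step sizes up to $1/(\sqrt2L)$ in place of $1/(6L)$, lowers the bias from $8L^2dh$ to $\frac32L^2dh$, and extends to H\"older continuous gradients without smoothing.
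\end{abstract}

\section{Introduction}

Suppose that we can evaluate the gradient of a non-convex function $V:\R^d\to\R$ and wish to sample from $\pi\propto\exp(-V)$. The basic method is \emph{Langevin Monte Carlo} (LMC),
\begin{align}\label{eq:lmc}\tag{LMC}
x_{(k+1)h}:=x_{kh}-h\,\nabla V(x_{kh})+\sqrt2\,(B_{(k+1)h}-B_{kh})\,,
\end{align}
where $h>0$ is the step size and $(B_t)_{t\ge0}$ is a standard Brownian motion independent of $x_0$. This algorithm discretizes the Wasserstein gradient flow of the Kullback--Leibler divergence $\KL(\cdot\mmid\pi)$~\cite{jko}, and in that geometry the squared gradient norm is the relative Fisher information $\FI(\cdot\mmid\pi)$. On this basis,~\cite{bcesz} proposed small Fisher information as the notion of approximate stationarity for sampling, and proved that averaged LMC attains it in polynomially many steps as soon as $\nabla V$ is Lipschitz. Later work has given lower bounds~\cite{cgll}, faster rates for the proximal sampler~\cite{cw}, and extensions to variance-reduced and adaptive schemes~\cite{stsh,skfsh}.

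The proof in~\cite[Appendix B]{bcesz} is the closest antecedent of ours and the simplest that we know of. It builds on the interpolation method of~\cite{vw} and has three stages. First, a conditional Fokker--Planck equation and Young's inequality bound the derivative of the KL divergence, with an error involving $\norm{\nabla V(x_{kh})}^2$. Second, a self-bounding estimate moves this gradient from the last iterate to the interpolated point. Third, the inequality
\begin{align}\label{eq:old}
\E_\mu\norm{\nabla V}^2\le\FI(\mu\mmid\pi)+2dL
\end{align}
of~\cite[Lemma 16]{celsz}, which is proved by integrating by parts against the Langevin generator, allows the error to be absorbed into the Fisher information.

We observe that the second and third stages are unnecessary. Young's inequality discards a square, and that square already cancels the gradient term in the error. What is left over is the squared score of a Gaussian convolution, which Tweedie's formula bounds in one line. The same formula also replaces the Fokker--Planck equation in the first stage.

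The ingredients are not new. The derivative of the KL divergence along the interpolation is computed in~\cite{vw}; see also~\cite{cb}. Retaining the square is a standard device in non-convex optimization, and we took it from~\cite[Lemma 2]{page}. Tweedie's formula~\cite{efron} and the resulting bound on the score~\cite{stam,blachman} are classical, and related Gaussian identities are applied to LMC in~\cite{mfwb}. Our contribution is the way they are combined, which we have not found in the literature.

\subsection{Paper organization and contributions}

Section~\ref{scn:idea} explains the argument through its counterpart for gradient descent, and Section~\ref{scn:prelim} fixes notation. We then give two results.
\begin{itemize}
\item We recover the main theorem of~\cite{bcesz} in full, with better constants (Section~\ref{scn:main}). The proof is in Appendix~\ref{app:main}.
\item By changing one inequality, we treat plain LMC for potentials with a H\"older continuous gradient (Section~\ref{scn:holder}).
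\end{itemize}
Section~\ref{scn:conclusion} lists open questions. Appendix~\ref{app:limits} justifies the exchanges of limits, which are left implicit in~\cite{bcesz}. No proof relies on a result from the sampling literature.

\section{Interpretation of the argument in optimization}\label{scn:idea}

Take one step of gradient descent, $x_t=x_0-tg$ with $g=\nabla V(x_0)$. Since $\partial_tV(x_t)=-\langle\nabla V(x_t),g\rangle$, completing the square gives
\begin{align*}
2\,\partial_tV(x_t)+\norm{\nabla V(x_t)}^2=\norm{\nabla V(x_t)-g}^2-\norm g^2\le(L^2t^2-1)\,\norm g^2\,.
\end{align*}
For $t\le1/L$ the right side is non-positive, and we never had to estimate $\norm g$.

In sampling, the score $s_t$ of the current law is added both to the gradient $\nabla V(x_t)$ and to the direction $g$. Their difference is unchanged, and the negative term becomes $-\E\norm{s_t+g}^2$. Replacing $g$ by $s_t+g$ in the error costs a multiple of $L^2t^2\E\norm{s_t}^2$. The noise injected during the step forces $\E\norm{s_t}^2\le d/(2t)$, so this cost has the same order, $L^2dt$, as the error caused by the noise itself.

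\section{Preliminaries}\label{scn:prelim}

We take $V$ to be continuously differentiable with $\int\exp(-V)<\infty$, and we add a constant to $V$ so that $\pi=\exp(-V)$. Measures are identified with their densities. We write
\begin{align*}
\KL(\mu\mmid\pi):=\E_\mu\ln\frac\mu\pi\,,\qquad\FI(\mu\mmid\pi):=\E_\mu\norm{\nabla\ln\mu+\nabla V}^2\,,
\end{align*}
with $\KL(\mu\mmid\pi)=\infty$ if $\mu$ has no density. We only evaluate the Fisher information at Gaussian convolutions. These have smooth positive densities, so the formula above agrees with the general definition in~\cite[Section 3]{bcesz}. Finally, $\varphi_t$ denotes the density of $\mathcal N(0,2tI_d)$, which satisfies $\nabla\varphi_t(w)=-\frac w{2t}\,\varphi_t(w)$.

\section{Main result}\label{scn:main}

Let $\mu_t$ be the law of the interpolated iterate
\begin{align}\label{eq:interp}
x_t:=x_{kh}-(t-kh)\,\nabla V(x_{kh})+\sqrt2\,(B_t-B_{kh})\,,\qquad t\in[kh,(k+1)h]\,.
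\end{align}

\begin{assumption}\label{as:lip}
There is $L>0$ such that $\norm{\nabla V(x)-\nabla V(y)}\le L\,\norm{x-y}$ for all $x,y\in\R^d$.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:lip}, for every initial law $\mu_0$, every integer $N\ge1$, and every $h\in(0,\frac1{\sqrt2L}]$,
\begin{align*}
\frac1{Nh}\int_0^{Nh}\FI(\mu_t\mmid\pi)\,\D t\le\frac{2\KL(\mu_0\mmid\pi)}{Nh}+\frac32\,L^2dh\,.
\end{align*}
Consequently, if $\KL(\mu_0\mmid\pi)\le K_0$, $N\ge K_0/(2d)$, and $h=\sqrt{K_0}/(2L\sqrt{dN})$, then the left side is at most $5L\sqrt{dK_0/N}$.
\end{theorem}

\begin{remark}
This contains~\cite[Theorem 2]{bcesz}. There, the first bound has $8$ in place of $\frac32$ and requires $h<\frac1{6L}$, and the second has $8$ in place of $5$ and requires $N\ge9K_0/d$. For $K_0=O(d)$, both versions reach accuracy $\varepsilon$ in $O(L^2d^2/\varepsilon^2)$ iterations.
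\end{remark}

\section{Extension to non-smooth potentials}\label{scn:holder}

The proof of~\eqref{eq:old} needs an upper bound on $\Delta V$. We have no such need, so the smoothness assumption can be weakened at little cost.

\begin{assumption}\label{as:holder}
There are $L>0$ and $\alpha\in(0,1]$ such that $\norm{\nabla V(x)-\nabla V(y)}\le L\,\norm{x-y}^\alpha$ for all $x,y\in\R^d$.
\end{assumption}

\begin{theorem}\label{thm:holder}
Under Assumption~\ref{as:holder}, if $2L^2h^{1+\alpha}\le(3d)^{1-\alpha}$, then the laws of~\eqref{eq:interp} satisfy
\begin{align*}
\frac1{Nh}\int_0^{Nh}\FI(\mu_t\mmid\pi)\,\D t\le\frac{2\KL(\mu_0\mmid\pi)}{Nh}+\frac{L^2\,(3dh)^\alpha}{1+\alpha}\,.
\end{align*}
\end{theorem}

\begin{remark}
Let $\KL(\mu_0\mmid\pi)\le K_0$ and $0<\varepsilon\le L^{2/(1+\alpha)}$. The step size $h=\frac1{3d}\,(\frac{\varepsilon}{2L^2})^{1/\alpha}$ is admissible, and it gives accuracy $\varepsilon$ once $N\ge12K_0\,d\,(2L^2)^{1/\alpha}/\varepsilon^{(1+\alpha)/\alpha}$. For fixed $\alpha$, the Fisher information guarantee of~\cite[Section 6.2]{bcesz} for LMC with Gaussian smoothing has the same form, with $d^{(2+\alpha-2\alpha^2)/\alpha}$ in place of $d$.
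\end{remark}

\section{Conclusion and open questions}\label{scn:conclusion}

The stationarity guarantee for LMC follows from the same completion of the square as the guarantee for gradient descent, together with one bound on the score. Two questions remain.
\begin{enumerate}
\item (sharp constant) What is the smallest constant that can replace $\frac32$ in Theorem~\ref{thm:main} as $Lh\to0$?
\item (other divergences) A weighted form of~\eqref{eq:old} is used in the R\'enyi analysis of~\cite{celsz}. Can it be avoided there as well?
\end{enumerate}

\appendix

\section{Proof of the main theorem}\label{app:main}

We study a single step. Only the marginal laws $\mu_t$ matter, so we may write
\begin{align}\label{eq:step}
x_t=x_0-tg+\sqrt{2t}\,z\,,\qquad g:=\nabla V(x_0)\,,\qquad s_t:=\nabla\ln\mu_t(x_t)\,,
\end{align}
where $z\sim\mathcal N(0,I_d)$ is independent of $x_0$. We take $x_0$ to be bounded. A routine truncation removes this restriction (Appendix~\ref{app:limits}).

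\begin{lemma}\label{lem:identity}
For $t>0$, we have $\E\norm{s_t}^2\le\frac d{2t}$ and
\begin{align}\label{eq:identity}
2\,\partial_t\KL(\mu_t\mmid\pi)+\FI(\mu_t\mmid\pi)=\E\norm{\nabla V(x_t)-g}^2-\E\norm{s_t+g}^2\,.
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\mu_t(y)=\E\varphi_t(y-x_0+tg)$ in $y$ and dividing by $\mu_t(y)$ gives, by Bayes' rule, Tweedie's formula
\begin{align}\label{eq:tweedie}
s_t=-\frac{\E[z\mid x_t]}{\sqrt{2t}}\,.
\end{align}
The first claim follows by Jensen's inequality.

Next, apply the chain rule to $\KL(\mu_t\mmid\pi)=\E[\ln\mu_t(x_t)+V(x_t)]$. The term $\E[(\partial_t\ln\mu_t)(x_t)]=\int\partial_t\mu_t$ vanishes, so
\begin{align*}
\partial_t\KL(\mu_t\mmid\pi)=\E\Bigl\langle s_t+\nabla V(x_t),\,\frac z{\sqrt{2t}}-g\Bigr\rangle=-\E\langle s_t+\nabla V(x_t),\,s_t+g\rangle\,.
\end{align*}
The second equality is~\eqref{eq:tweedie}, since $s_t+\nabla V(x_t)$ is a function of $x_t$. Now use $-2\,\langle a,b\rangle+\norm a^2=\norm{a-b}^2-\norm b^2$ with $a=s_t+\nabla V(x_t)$ and $b=s_t+g$, noting that $\E\norm a^2=\FI(\mu_t\mmid\pi)$.
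\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\KL(\mu_0\mmid\pi)<\infty$. Let $0<t\le h$. From $\norm g^2\le2\,\norm{s_t+g}^2+2\,\norm{s_t}^2$ and $\E\norm{s_t}^2\le\frac d{2t}$,
\begin{align}\label{eq:move}
\E\norm{x_t-x_0}^2=t^2\E\norm g^2+2dt\le2t^2\E\norm{s_t+g}^2+3dt\,.
\end{align}
As $\nabla V$ is $L$-Lipschitz and $2L^2t^2\le1$, the identity~\eqref{eq:identity} yields
\begin{align*}
2\,\partial_t\KL(\mu_t\mmid\pi)+\FI(\mu_t\mmid\pi)\le(2L^2t^2-1)\E\norm{s_t+g}^2+3L^2dt\le3L^2dt\,.
\end{align*}
Integrating over the step, with Lemma~\ref{lem:limits} taking care of the endpoint $t=0$ and of unbounded $x_0$, we get
\begin{align*}
2\KL(\mu_h\mmid\pi)+\int_0^h\FI(\mu_t\mmid\pi)\,\D t\le2\KL(\mu_0\mmid\pi)+\frac32\,L^2dh^2\,.
\end{align*}
In particular $\KL(\mu_h\mmid\pi)$ is finite, so the same bound applies to each subsequent step. Sum over $N$ steps, drop $\KL(\mu_{Nh}\mmid\pi)\ge0$, and divide by $Nh$ to obtain the first claim. For the second, $N\ge K_0/(2d)$ is equivalent to $h\le\frac1{\sqrt2L}$, and the two terms of the bound sum to at most $(4+\frac34)\,L\sqrt{dK_0/N}$.
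\end{proof}

\section{Proof for the extension}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Apply Jensen's inequality, then~\eqref{eq:move}, then the tangent bound for the concave map $u\mapsto u^\alpha$ at $u=3dt$:
\begin{align*}
\E\norm{\nabla V(x_t)-g}^2\le L^2\,\bigl(\E\norm{x_t-x_0}^2\bigr)^\alpha\le L^2\,(3dt)^\alpha+\frac{2\alpha L^2t^{1+\alpha}}{(3d)^{1-\alpha}}\E\norm{s_t+g}^2\,.
\end{align*}
The last coefficient is at most $1$ for $t\le h$, so the right side of~\eqref{eq:identity} is at most $L^2\,(3dt)^\alpha$. Integrate using Lemma~\ref{lem:limits} and sum over the steps as before.
\end{proof}

\section{Justification of the limits}\label{app:limits}

In this appendix we use only that $V$ is $C^1$ and that $\nabla V$ grows at most linearly, which holds under either assumption. The notation is that of~\eqref{eq:step}.

\paragraph{Differentiation in Lemma~\ref{lem:identity}.}
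Let $x_0$, and hence $g$, be bounded, and let $t$ range over a compact subset of $(0,\infty)$. Put $w=y-x_0+tg$. Differentiating $\mu_t(y)=\E\varphi_t(w)$ shows that $\nabla\ln\mu_t(y)$ and $\partial_t\ln\mu_t(y)$ are the conditional means, given $x_t=y$, of
\begin{align*}
-\frac w{2t}\qquad\text{and}\qquad\frac{\norm w^2}{4t^2}-\frac d{2t}-\frac{\langle w,g\rangle}{2t}\,,
\end{align*}
respectively. They are therefore $O(1+\norm y)$ and $O(1+\norm y^2)$. Also, $\ln\mu_t(y)$ and $V(y)$ are $O(1+\norm y^2)$, while $x_t$ and $\partial_tx_t$ are $O(1+\norm z)$. Thus $\ln\mu_t(x_t)+V(x_t)$ is $C^1$ in $t$, and both it and its derivative are $O(1+\norm z^2)$. By dominated convergence, $t\mapsto\KL(\mu_t\mmid\pi)$ is $C^1$ on $(0,\infty)$ and may be differentiated under the expectation. Substituting $w=\sqrt{2t}\,z$ in the second expression above confirms that $\E[(\partial_t\ln\mu_t)(x_t)]=0$.

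\begin{lemma}\label{lem:limits}
Let $e\ge0$ be integrable on $(0,h]$, and suppose that $2\,\partial_t\KL(\mu_t\mmid\pi)+\FI(\mu_t\mmid\pi)\le e(t)$ on $(0,h]$ whenever $x_0$ is bounded. Then every $\mu_0$ with $\KL(\mu_0\mmid\pi)<\infty$ satisfies
\begin{align}\label{eq:integrated}
2\KL(\mu_h\mmid\pi)+\int_0^h\FI(\mu_t\mmid\pi)\,\D t\le2\KL(\mu_0\mmid\pi)+\int_0^he(t)\,\D t\,.
\end{align}
\end{lemma}

\begin{proof}
First let $x_0$ be bounded. Integrating over $[\delta,h]$ and letting $\delta\searrow0$, we see that it suffices to prove $\limsup_{t\searrow0}\KL(\mu_t\mmid\pi)\le\KL(\mu_0\mmid\pi)$. The pair $(x_0,x_t)$ has density $\mu_0(x)\,\varphi_t(y-x+t\nabla V(x))$. Its KL divergence from the probability density $\mu_t(y)\,\varphi_t(y-x)$ is non-negative, which reads
\begin{align*}
0\le\E\ln\mu_0(x_0)-\E\ln\mu_t(x_t)+\frac t4\E\norm g^2\,.
\end{align*}
Since $\E V(x_t)\to\E V(x_0)$ by dominated convergence, the claim follows.

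For general $\mu_0$, let $\mu_0^R$ be $\mu_0$ conditioned on the centered ball of radius $R$, and let $\mu_t^R$ be the corresponding law at time $t$. As $R\to\infty$, we have $\KL(\mu_0^R\mmid\pi)\to\KL(\mu_0\mmid\pi)$ because $\ln(\mu_0/\pi)\in L^1(\mu_0)$. For each $t>0$, we have $\mu_t^R\to\mu_t>0$ and $\nabla\mu_t^R\to\nabla\mu_t$ pointwise because $\varphi_t$ and $\nabla\varphi_t$ are bounded. The integrands in
\begin{align*}
\KL(\mu\mmid\pi)=\int\Bigl(\mu\ln\frac\mu\pi-\mu+\pi\Bigr)\,,\qquad\FI(\mu\mmid\pi)=\int\frac{\norm{\nabla\mu+\mu\,\nabla V}^2}\mu
\end{align*}
are non-negative, so Fatou's lemma carries~\eqref{eq:integrated} from $\mu_0^R$ to $\mu_0$.
\end{proof}

\end{document}
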